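\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tX}{{\widetilde X_\ba}}

\begin{document}
\title{A short proof of the modularity of seven Calabi-Yau threefolds
attached to the root lattice $A_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
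\maketitle

\begin{abstract}
We give a short proof of the theorem of Hulek and Verrill which identifies
the modular forms of four rigid and three nonrigid Calabi-Yau threefolds in
the $A_4$ family.
\end{abstract}

\section{Introduction}

This paper concerns the nodal Calabi-Yau threefolds $X_\ba$,
$\ba=(a_1:\cdots:a_6)$, which compactify the hypersurfaces
\begin{equation}\label{eq:U}
U_\ba:\quad (X_1+\dots+X_5)\Big(\frac{a_1}{X_1}+\dots+\frac{a_5}{X_5}\Big)=a_6
\end{equation}
in the torus of $\PP^4$. For seven values of $\ba$, Hulek and Verrill found a
two dimensional Galois representation $V_\ba$ in the middle cohomology of a
resolution $\tX$. They proved that it comes from a newform of weight $4$,
and they determined the form \cite[Theorem 6.11]{HV}. Our aim is a simpler
proof of this result, which is Theorem~\ref{thm:main} below.

The proof in \cite{HV} obtains the Hodge numbers from Batyrev's formulae and
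Schoen's theory of fibre products. It splits $H^3$ by computing intersection
matrices of $3$-cycles. It then counts points on all strata, separates off
the contribution of $H^2$, and applies Livn\'e's criterion \cite{Li} with
primes up to $311$. The sequel \cite{HV2} gives a general criterion for
fibre products, based on modularity lifting. Gouv\^ea and Yui \cite{GY} and
Dieulefait \cite{Di} later deduced the modularity of all rigid Calabi-Yau
threefolds over $\QQ$ from Serre's conjecture. Those results still need the
two dimensional piece as an input, and they leave the form to be identified.
We use none of them.

The rigid examples are $\ba=(1:1:1:1:1:1)$, $(1:1:1:1:1:9)$, $(1:1:1:1:4:4)$
and $(1:1:1:4:4:9)$. Their newforms are $f_6$, $f_6$, $f_{12}$ and $f_{60}$,
where the index is the level:
\begin{align*}
f_6&=q-2q^2-3q^3+4q^4+6q^5+6q^6-16q^7+\cdots,\\
f_{12}&=q+3q^3-18q^5+8q^7+\cdots,\\
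f_{60}&=q-3q^3-5q^5-28q^7+\cdots.
\end{align*}
The nonrigid examples are $(1:1:1:1:1:25)$, $(1:1:1:9:9:9)$ and
$(1:1:4:4:4:16)$. Their $L$-series are, in this order,\footnote{This is the
assignment in the theorem and tables of \cite{HV}. The introduction of the
arXiv version interchanges $f_{90}$ and $f'_{30}$.}
$$
L(f_{30},s)L(g_{30},s-1)^4,\qquad L(f_{90},s)L(g_{30},s-1)^2,\qquad
L(f'_{30},s)L(g_{30},s-1).
$$
Here $g_{30}$ is the newform of weight $2$ and level $30$, and
\begin{align*}
f_{30}&=q-2q^2+3q^3+4q^4+5q^5-6q^6+32q^7+\cdots,\\
f_{90}&=q-2q^2+4q^4-5q^5-4q^7-8q^8+10q^{10}-12q^{11}+\cdots,\\
f'_{30}&=q+2q^2+3q^3+4q^4-5q^5+6q^6-4q^7+\cdots.
\end{align*}
The form $f_{90}$ is the twist by $\big(\frac{-3}{\cdot}\big)$ of the weight
$4$ newform $f_{10}$ of level $10$, as Sch\"utt observed (see
\cite[\S3.2]{HV2}).

We work almost entirely on the affine variety $U_\ba$, and rely on two
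observations. First, the number of points of $U_\ba$ is a single sum of
products of six Kloosterman sums. One calculation on $\PP^1$ therefore gives
both the dimension of $H^3$ and an exact formula for its Frobenius traces,
with no knowledge of $H^2$. Second, the equations of $U_\ba$ become linear in
the elementary symmetric functions of coordinates with equal $a_i$. This
identifies $V_\ba$ as the sign part for a symmetric group, and determines the
rest of $H^3$ without intersection theory. A numerical comparison remains at
the end. It uses thirteen primes, the largest being $73$.

Several ideas are borrowed. The relation between $f_6$ and the sixth moment
of Kloosterman sums goes back to Hulek, Spandaw, van Geemen and van Straten
\cite{HSGS}. Our calculation on $\PP^1$ adapts to unequal $a_i$ the standard
treatment of symmetric powers of the Kloosterman sheaf, in which sign parts
also occur; see Fu and Wan \cite{FW}, Yun \cite{Yun}, and Fres\'an, Sabbah and
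Yu \cite{FSY}. The compactification, the ruled surfaces and the involution in
Lemma~\ref{lem:parityV} come from \cite{HV}. The final comparison is the method
of Faltings, Serre and Livn\'e, and we prove the case of it that we need. No
result of \cite{HV} is assumed. We do quote Deligne's theory of weights, the
basic properties of the Kloosterman sheaf and of the Galois representations
of newforms, and standard tables.

In \S\ref{sec:CY} we pass from $\tX$ to $U_\ba$. In \S\ref{sec:Kl} we compute
the dimension and traces of $H^3$, and in \S\ref{sec:surf} we decompose it.
In \S\ref{sec:L} we identify the modular forms.

\subsection*{Notation}

Throughout, $\ba=(b_1^2:\cdots:b_6^2)$ is one of the seven points in
Table~\ref{tab:cases}, and $p\ge7$ is a prime. Cohomology is $\ell$-adic and
is taken over an algebraic closure. Frobenius elements are geometric.

\medskip\noindent
\begin{tabular}{lp{13cm}}
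$\chi$ & The Legendre symbol modulo $p$.\\
$C$ & The set of $\bc=(\pm b_1,\dots,\pm b_6)$ with $\sum c_i=0$, modulo
$\bc\sim-\bc$.\\
$\nu$, $\sigma_p$ & The numbers $\#C$ and $\sum_{\bc\in C}\chi(-c_1\cdots c_6)$.\\
$m$ & The product $\prod d(n)$ over the multiplicities $n$ of the distinct
values among the $a_i$. Here $d(n)$ is the dimension of the invariants in
the $n$-th tensor power of the standard representation of $\mathrm{SL}_2$.
It is $0$ for odd $n$, and $1,2,5$ for $n=2,4,6$.\\
$h$ & The number $5-\nu+m$.\\
$H(Z)$ & The weight $3$ graded piece of $H^3_c(Z)$.
\end{tabular}

\begin{table}[ht]
$$
\begin{array}{c|ccc|l|l}
(b_1,\dots,b_6)&\nu&m&h&\sigma_p&f_\ba\\ \hline
(1,1,1,1,1,1)&10&5&0&10&f_6\\
(1,1,1,1,1,3)&5&0&0&5\chi(-3)&f_6\\
(1,1,1,1,2,2)&7&2&0&6+\chi(-1)&f_{12}\\
(1,1,1,2,2,3)&5&0&0&2\chi(-3)+3\chi(3)&f_{60}\\
(1,1,1,1,1,5)&1&0&4&\chi(5)&f_{30}\\
(1,1,1,3,3,3)&3&0&2&3\chi(-3)&f_{90}\\
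(1,1,2,2,2,4)&4&0&1&\chi(2)+3\chi(-2)&f'_{30}
\end{array}
$$
\caption{The seven cases, and the newform $f_\ba$ claimed for each.}
\label{tab:cases}
\end{table}

\section{The Calabi-Yau varieties and their nodes}\label{sec:CY}

Putting $X_6=-(X_1+\dots+X_5)$ identifies $U_\ba$ with the subvariety
\begin{equation}\label{eq:sym}
\sum_{i=1}^6X_i=\sum_{i=1}^6\frac{a_i}{X_i}=0
\end{equation}
of the torus of $\PP^5$. By definition, $X_\ba$ is the closure of
(\ref{eq:U}) in the smooth projective toric variety given by the Weyl
chambers of $A_4$. This toric variety is covered by the $S_5$-translates of
the affine space with coordinates
$(x,y,z,w)=(X_1/X_2,\,X_2/X_3,\,X_3/X_4,\,X_4/X_5)$. In this chart $X_\ba$ has
the equation $\Phi:=FG-a_6xyzw=0$, where
$$
F=a_1+a_2x+a_3xy+a_4xyz+a_5xyzw,\qquad G=1+w+wz+wzy+wzyx.
$$
In the other charts $a_1,\dots,a_5$ are permuted.

In each of our cases the sums $\sum\pm b_i$ are even and have absolute value
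at most $12$. Such a sum therefore vanishes modulo $p$ only if it is zero.
Distinct $a_i$ also remain distinct modulo $p$.

\begin{lemma}\label{lem:nodes}
Over $\ZZ[1/30]$, the singularities of the fibres of $X_\ba$ are nodes, and
they lie along disjoint sections. The blow up $\tX$ of these sections is
therefore smooth and projective over $\ZZ[1/30]$.
\end{lemma}

\begin{proof}
A point of (\ref{eq:sym}) is singular exactly when $a_i/X_i^2$ is independent
of $i$, that is, when it belongs to $C$. Near $\bc\in C$ put
$X_i=c_i(1+y_i)$. The tangent cone is $\sum c_iy_i=\sum c_iy_i^2=0$, taken
modulo the vector $e=(1,\dots,1)$. The form $\sum c_iy_i^2$ is nondegenerate
and $e$ is isotropic, so the induced form on $e^\perp/e$ is nondegenerate.
Thus $\bc$ is a node.

On the boundary $xyzw=0$ we have
$$
x\partial_xF=F-a_1,\qquad w\partial_wG=G-1,\qquad
w\partial_wF=x\partial_xG=0.
$$
At a boundary point of $X_\ba$ we have $FG=0$, so $x\partial_x\Phi=-a_1G$ and
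$w\partial_w\Phi=-F$. A singular point must then satisfy $F=G=0$. At such a
point the displayed formulae show that $xw\ne0$ and that $F,G,y,z$ are \'etale
coordinates. The equation reads $FG=(\text{unit})\cdot yz$. Hence the only
boundary singularity in the chart is a node at $(-a_1/a_2,0,0,-1)$.
\end{proof}

We say that a variety has \emph{even weights} if only even weights occur in
its cohomology with compact supports. Taking a graded piece of the weight
filtration is exact \cite{De2}. So if two of a variety, a closed subset and
its complement have even weights, then so does the third. Tori, smooth
quadrics, complements of hyperplane arrangements and products of these all
have even weights.

\begin{lemma}\label{lem:boundary}
Over $\QQ$ or $\FF_p$, the complement in $\tX$ of the smooth locus
$U_\ba\setminus C$ has even weights. Consequently $H^3(\tX)\cong H(U_\ba)$.
\end{lemma}

\begin{proof}
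Consider a boundary torus orbit in the chart above. On it, $F$ involves only
the coordinates before the first vanishing one, and $G$ only those after the
last vanishing one. Both become affine linear after a monomial change of
coordinates. Hence the loci $F=0$, $G=0$ and $F=G=0$ in the orbit are empty
or are products of tori and complements of hyperplane arrangements. So the
locus $FG=0$, which is the intersection of the orbit with $X_\ba$, has even
weights. The blow up only replaces points by smooth quadrics. The long exact
sequences now give $H(U_\ba)\cong H(U_\ba\setminus C)\cong H(\tX)=H^3(\tX)$.
\end{proof}

The proof is unchanged if some nodes are replaced by lines instead of
quadrics. In particular the partly small resolution used in \cite{HV} has the
same $H^3$.

\section{$X_\ba$ and Kloosterman sums}\label{sec:Kl}

Fix $\ell\neq p$ and a nontrivial additive character $\psi$ of $\FF_p$,
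extended to each $\FF_q$, $q=p^r$, by the trace. Put
$$
K_q(t)=\sum_{x\in\FF_q^*}\psi(x+t/x),\qquad
S_q=\sum_{t\in\FF_q^*}\prod_{i=1}^6K_q(a_it).
$$
Detecting the two equations (\ref{eq:sym}) by characters gives
$$
q^2(q-1)\,\#U_\ba(\FF_q)=\sum_{s,t\in\FF_q}\prod_{i=1}^6\sum_{x\in\FF_q^*}
\psi(sx+ta_i/x).
$$
The inner sum is $K_q(a_ist)$ if $st\neq0$. It is $-1$ if just one of $s,t$
vanishes, and $q-1$ if both do. Therefore
\begin{equation}\label{eq:count}
q^2\,\#U_\ba(\FF_q)=(q-1)^5+2+S_q.
\end{equation}

\subsection{The Kloosterman sheaf}

Deligne constructed a lisse sheaf $\cK$ of rank $2$ on $\GG_m/\FF_p$, pure of
weight $1$, with trace function $-K_q$ and determinant
$\overline\QQ_\ell(-1)$; see \cite{De1}, \cite{Ka}. Write $\cK_a$ for its pull
back by $t\mapsto at$. We need three standard facts.
\begin{itemize}
\item[(K1)] For distinct $\alpha_1,\dots,\alpha_n\in\FF_p^*$, the geometric
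monodromy group of $\bigoplus_j\cK_{\alpha_j}$ is $\mathrm{SL}_2^n$. This is
due to Katz; see \cite[Example 2.3(1), Lemma 2.4]{FKM}.
\item[(K2)] At $0$, inertia acts unipotently with one Jordan block, and
Frobenius acts trivially on the invariant line \cite[Lemma 1.1]{FW}.
\item[(K3)] At $\infty$, the sheaf $\cK$ is induced, along $t=u^2$, from
$\cL_\psi(2u)\otimes\cL_\chi(u)\otimes\gamma^{\deg}$
\cite[Theorem 2.1]{FW}. Here $\cL_\psi$ and $\cL_\chi$ are the Artin-Schreier
and Kummer sheaves, $\gamma$ is a Gauss sum with $\gamma^2=\chi(-1)p$, and
$\gamma^{\deg}$ is the unramified character sending Frobenius to $\gamma$.
\end{itemize}

\subsection{Computation of the dimension and traces of $H^3$}

\begin{proposition}\label{prop:trace}
We have $\dim H^3(\tX)=2+2h$, and
\begin{equation}\label{eq:trace}
\trace\big(\Frob_p\,|\,H^3(\tX)\big)
=m(p+p^2)-(\sigma_p+5)p-9-\frac{S_p+5p+1}{p^2}.
\end{equation}
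\end{proposition}

\begin{proof}
Let $\cF=j_*(\cK_{a_1}\otimes\dots\otimes\cK_{a_6})$, where
$j:\GG_m\hookrightarrow\PP^1$. The space $M=H^1(\PP^1,\cF)$ is pure of weight
$7$ by \cite[Th\'eor\`eme 3.2.3]{De2}. By (K1), both $H^0(\PP^1,\cF)$ and
$H^2(\PP^1,\cF)$ have dimension $m$. Frobenius acts on the first through a
product of three determinants, so by $p^3$, and on the second by $p^4$.

The stalk $\cF_0$ is the kernel of the monodromy operator in the sixth tensor
power of a Jordan block of size $2$. By (K2), Frobenius has eigenvalues $1,p$
on the block. So it has the eigenvalue $p^i$ on $\cF_0$ with multiplicity
$\binom6i-\binom6{i-1}=1,5,9,5$ for $i=0,1,2,3$. In particular
$\dim\cF_0=20$.

At $\infty$, put $t=u^2$. By (K3), $\cK_{a_i}$ becomes the sum of the two
lines $\cL_\psi(2c_iu)\otimes\cL_\chi(c_iu)\otimes\gamma^{\deg}$,
$c_i=\pm b_i$. The tensor product thus becomes the sum of the $64$ lines
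$$
L_\bc=\cL_\psi\big(2u\textstyle\sum c_i\big)\otimes
\big(\chi(-c_1\cdots c_6)p^3\big)^{\deg},\qquad \bc=(\pm b_1,\dots,\pm b_6).
$$
An inertia element sending $u$ to $-u$ interchanges $L_\bc$ and $L_{-\bc}$.
If $\sum c_i\neq0$, this pair has Swan conductor $1$ and no invariants. If
$\sum c_i=0$, it is tame and has one invariant line, with Frobenius eigenvalue
$\chi(-c_1\cdots c_6)p^3$. Hence the Swan conductor is $32-\nu$, the stalk
$\cF_\infty$ has dimension $\nu$, and its Frobenius trace is $\sigma_pp^3$.

The Grothendieck-Ogg-Shafarevich formula now reads
$2m-\dim M=20+\nu-(32-\nu)$, so $\dim M=2+2h$. The trace formula reads
\begin{equation}\label{eq:GL}
S_q+(1+5q+9q^2+5q^3)+\trace(\Frob_q|\cF_\infty)
=m(q^3+q^4)-\trace(\Frob_q|M).
\end{equation}

Finally write $q^2\,\#\tX(\FF_q)$, for $q=p^r$, as a signed sum of $r$-th
powers, and look at the bases of absolute value $p^{7/2}$. By the Weil
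conjectures they contribute $-q^2\trace(\Frob_q|H^3(\tX))$. By
Lemma~\ref{lem:boundary}, (\ref{eq:count}) and (\ref{eq:GL}) they contribute
$-\trace(\Frob_q|M)$. This holds for every $r$, so $M$ and $H^3(\tX)(-2)$ have
the same eigenvalues, with multiplicities. Both assertions follow, the second
from (\ref{eq:GL}) with $q=p$.
\end{proof}

\section{Ruled surfaces in $X_\ba$}\label{sec:surf}

Call a pair $i<j\le5$ \emph{admissible} if $a_i=a_j$ and no signed sum of the
other four $b_n$ vanishes. Put $k=h+1$. Table~\ref{tab:cases} shows that the
admissible pairs are exactly those with $i<j\le k$, and that
$a_1=\dots=a_k=1$. There are none in the rigid cases.

For an admissible pair let $D_{ij}=U_\ba\cap\{X_i+X_j=0\}$. This surface
contains no node. On it $X_i$ and $X_j$ drop out of (\ref{eq:sym}), and three
of the four remaining $a_n$ are equal. Eliminating the fourth coordinate gives
$D_{ij}\cong\GG_m\times E^\circ$, where $E^\circ$ is the part $xyz\ne0$ of the
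elliptic curve
\begin{equation}\label{eq:E}
E:\quad(x+y+z)(xy+yz+zx)=\theta\,xyz.
\end{equation}
Here $\theta=25,\,1/9,\,4$ for $h=4,2,1$. By the K\"unneth formula,
$H(D_{ij})=H^1(E)(-1)$.

\begin{definition}
Let $V_\ba\subset H^3(\tX)=H(U_\ba)$ be the common kernel of the restriction
maps $r_{ij}:H(U_\ba)\to H(D_{ij})$, over all admissible pairs.
\end{definition}

Compactifying $D_{ij}$ adds a curve, whose weights are at most $2$, and so does
not change $H(D_{ij})$. Thus $V_\ba$ is the kernel of restriction to the
elliptic ruled surfaces, as in \cite[\S5]{HV}. The group $S_k$ acts on $U_\ba$
and on $\tX$ by permuting $X_1,\dots,X_k$.

\begin{lemma}\label{lem:quot}
{\rm(i)} Let $\tau=(ij)\in S_k$. Then $r_{ij}$ vanishes on the
$(-1)$-eigenspace of $\tau$, and maps $H(U_\ba)^\tau$ isomorphically onto
$H^1(E)(-1)$.

{\rm(ii)} If $k\ge3$, then $H(U_\ba)^{S_3}=0$.
\end{lemma}

\begin{proof}
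Normalize $X_6=1$. Recall that the cohomology of a quotient by a finite group
is the invariant part of the cohomology.

(i) We may take $\tau=(12)$. Put $A=\sum_{n\ge3}X_n$ and
$B=\sum_{n\ge3}a_n/X_n$. Then (\ref{eq:sym}) becomes
$$
X_1+X_2=-A,\qquad X_1X_2\,B=A.
$$
Hence $(U_\ba\setminus D_{12})/\tau$ is the open set $AB\ne0$ in the torus with
coordinates $X_3,X_4,X_5$. This torus and its subsets $A=0$ and $B=0$ have even
weights, and the two subsets meet in the curve $E^\circ$. So weight $3$ does
not occur in any $H^n_c(U_\ba\setminus D_{12})^\tau$, and $r_{12}$ gives
$H(U_\ba)^\tau\cong H(D_{12})^\tau$. On $D_{12}$ the map $\tau$ is
multiplication by $-1$ on the factor $\GG_m$, which acts trivially on
cohomology. This proves (i).

(ii) Let $e_1,e_2,e_3$ be the elementary symmetric functions of $X_1,X_2,X_3$.
Then (\ref{eq:sym}) becomes $e_1=-\sum_{n\ge4}X_n$ and
$e_2=-e_3\sum_{n\ge4}a_n/X_n$. So $U_\ba/S_3$ is the torus with coordinates
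$e_3,X_4,X_5$, and has even weights.
\end{proof}

\begin{proposition}\label{prop:split}
As a Galois representation,
$H^3(\tX)\cong V_\ba\oplus H^1(E)(-1)^{\oplus h}$, the second summand being
absent if $h=0$. Moreover $\dim V_\ba=2$ and $\det V_\ba=\QQ_\ell(-3)$.
\end{proposition}

\begin{proof}
Write $H^3(\tX)=\bigoplus_\pi\pi\otimes M_\pi$, with $\pi$ running over the
irreducible representations of $S_k$. These are defined over $\QQ$ and are
orthogonal. So the cup product gives each Galois representation $M_\pi$ a
nondegenerate alternating form with values in $\QQ_\ell(-3)$, and
$\dim M_\pi$ is even. By Lemma~\ref{lem:quot}(i), $V_\ba=M_{\rm sign}$.

Suppose that $k>1$. Every $\pi\ne{\rm sign}$ has a nonzero vector fixed by the
transposition $\tau$, while
$\bigoplus_\pi\pi^\tau\otimes M_\pi\cong H^1(E)(-1)$ has dimension $2$. Hence
exactly one $\pi\neq{\rm sign}$ occurs, and for it $\dim\pi^\tau=1$ and
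$M_\pi\cong H^1(E)(-1)$.

The $(-1)$-eigenspaces of the $k-1$ adjacent transpositions are then
hyperplanes in $\pi$ with zero intersection. So $\dim\pi\le k-1$. Equality is
clear for $k=2$. For $k=3$ or $5$, the representation $\pi$ is not trivial, by
Lemma~\ref{lem:quot}(ii). The irreducible representations of $S_3$ and $S_5$
other than the two characters have dimension at least $2$ and $4$
respectively. Thus $\dim\pi=k-1=h$.

In all cases Proposition~\ref{prop:trace} now gives $\dim V_\ba=2$, and the
alternating form gives the determinant.
\end{proof}

The curve (\ref{eq:E}) has the Weierstrass equation
$y^2=x\big(x^2+(\theta^2-6\theta-3)x+16\theta\big)$. For each of the three
values of $\theta$, its quotient by the $2$-torsion point $(0,0)$ is
$y^2=x(x+5)(x+32)$. This curve lies in the isogeny class 30A of \cite{Cr},
whose newform is $g_{30}$. So the trace $e_p$ of $\Frob_p$ on $H^1(E)$ is the
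$p$-th coefficient of $g_{30}$. It is even, because of the $2$-torsion point.
Proposition~\ref{prop:split} gives
\begin{equation}\label{eq:V}
\trace(\Frob_p|V_\ba)=\trace\big(\Frob_p|H^3(\tX)\big)-h\,p\,e_p.
\end{equation}

\section{Determining the $L$-series}\label{sec:L}

For a newform $f=\sum\lambda_nq^n$ of weight $\kappa$ on $\Gamma_0(N)$ with
rational coefficients, let $\rho_{f,\ell}$ be Deligne's two dimensional
representation. At a prime $r\nmid N\ell$ it is unramified, and $\Frob_r$ has
trace $\lambda_r$ and determinant $r^{\kappa-1}$. It is irreducible
\cite[Theorem 2.3]{Ri}. At every prime $r\neq\ell$ it has the same Euler factor
as $f$, and inertia at $r$ acts unipotently if $r^2\nmid N$ \cite{Ca}.

Until the final theorem we take $\ell=2$. Let $\Gamma$ be the Galois group of
the largest extension of $\QQ$ unramified outside $2,3,5,\infty$. Then
$\rho_{f_\ba,2}$ is a representation of $\Gamma$, and so is $V_\ba$, by
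Lemma~\ref{lem:nodes}. After choosing lattices, both take values in
$\mathrm{GL}_2(\ZZ_2)$.

\subsection{Parity of the traces}

\begin{lemma}\label{lem:parityV}
Every element of $\Gamma$ has even trace on $V_\ba$.
\end{lemma}

\begin{proof}
The involution $X_i\mapsto a_i/X_i$ of (\ref{eq:sym}) fixes exactly the points
of $C$. With (\ref{eq:count}) this gives
$S_p\equiv\#U_\ba(\FF_p)\equiv\nu\equiv\sigma_p\pmod2$. So (\ref{eq:trace}) and
(\ref{eq:V}) are even, and Chebotarev's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:parityf}
Every element of $\Gamma$ has even trace in $\rho_{f_\ba,2}$.
\end{lemma}

\begin{proof}
A quadratic twist does not affect parity. Replacing $f_{90}$ by $f_{10}$, we
may therefore assume that the level divides $60$. An element of odd trace
has order $3$ in $\mathrm{GL}_2(\FF_2)$. If there is one, then $\Gamma$ is
transitive on the three nonzero vectors of $\FF_2^2$, and this action defines
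a cubic field unramified outside $2,3,5$.

Inertia at $3$ and at $5$ is unipotent, so it acts with order at most $2$.
These primes thus divide the discriminant at most once. The exponent of $2$ in
the discriminant of any cubic field is at most $3$. So the discriminant divides
$120$. But the cubic field discriminants of absolute value at most $120$ are
$$
-23,\,-31,\,-44,\,-59,\,-76,\,-83,\,-87,\,-104,\,-107,\,-108,\,-116,\ 49,\ 81
$$
(see \cite[Appendix B]{Co}), and none of them divides $120$.
\end{proof}

\subsection{Comparison at thirteen primes}

The next lemma is a case of Livn\'e's criterion \cite[Theorem 4.3]{Li}, with
complex conjugation taking the place of one prime. Let
$$
P=\{7,11,13,17,19,23,29,31,41,43,53,61,73\}.
$$

\begin{lemma}\label{lem:compare}
Let $\rho_1,\rho_2:\Gamma\to\mathrm{GL}_2(\ZZ_2)$ be continuous, with even
traces $T_1,T_2$. Suppose that they have the same determinant, and that it
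is $-1$ on complex conjugation. If $T_1(\Frob_p)=T_2(\Frob_p)$ for all
$p\in P$, then $T_1=T_2$.
\end{lemma}

\begin{proof}
Suppose not. Let $2^n$ be the largest power of $2$ dividing all values of
$\Delta=T_1-T_2$, and let $\delta:\Gamma\to\FF_2$ be the reduction of
$2^{-n}\Delta$. The Cayley-Hamilton theorem gives
$T_i(g^2x)=T_i(g)T_i(gx)-\det\rho_i(g)\,T_i(x)$. Hence
$$
\Delta(g^2x)=T_1(g)\Delta(gx)+\Delta(g)T_2(gx)-\det\rho_1(g)\,\Delta(x).
$$
The traces are even, so $\delta(g^2x)=\delta(x)$. Thus $\delta$ is a nonzero
function on the largest quotient of $\Gamma$ of exponent $2$, namely
$$
\mathrm{Gal}\big(\QQ(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5)/\QQ\big)
=(\ZZ/120\ZZ)^*/\{1,49\}.
$$
This group has order $16$. The function $\delta$ vanishes at the identity, at
complex conjugation (where both traces are $0$), and at the primes in $P$.
These give fifteen different classes. So $\delta$ is the characteristic
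function of the remaining class, that of $83$. Its translates
$x\mapsto\delta(gx)$ therefore span a space of dimension $16$.

On the other hand, let $R$ be the $\ZZ_2$-algebra spanned by the pairs
$(\rho_1(x),\rho_2(x))$, $x\in\Gamma$. It has rank at most $8$, and the linear
form $(A,B)\mapsto2^{-n}(\trace A-\trace B)$ is integral on it. So each
translate of $\delta$ is the composite of $\Gamma\to R/2R$ with a linear form.
The translates thus span a space of dimension at most $8$, a contradiction.
\end{proof}

It remains to evaluate (\ref{eq:trace}) and (\ref{eq:V}) for $p\in P$. One list
of $p-1$ Kloosterman sums serves all seven cases. Approximate values suffice:
by (\ref{eq:count}) and the proof of Lemma~\ref{lem:parityV}, the number
$(S_p+5p+1)/p^2$ is an integer congruent to $\nu$ modulo $2$, so we need $S_p$
only with an error less than $p^2$.

For example, with $\psi(x)=e^{2\pi ix/7}$ the sums $K_7(1),\dots,K_7(6)$ are
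approximately
$$
2.0489,\quad-2.3569,\quad-1.6039,\quad-2.6920,\quad4.4940,\quad1.1099.
$$
For $\ba=(1:1:1:1:1:25)$ they give $S_7=\sum_tK_7(t)^5K_7(4t)=2071$. Since
$m=0$ and $\sigma_7=-1$, the trace on $H^3$ is $-28-9-43=-80$. The trace on
$V_\ba$ is then $-80-4\cdot7\cdot(-4)=32$.

Table~\ref{tab:traces} lists all the values obtained in this way. Each row
agrees with the Fourier coefficients \cite{LMFDB} of the form in its last
column.

\begin{table}[ht]
\centering\footnotesize
\setlength{\arraycolsep}{2.6pt}
$
\begin{array}{c|rrrrrrrrrrrrr|l}
(b_1,\dots,b_6)&7&11&13&17&19&23&29&31&41&43&53&61&73&\\ \hline
(1,1,1,1,1,1)&-16&12&38&-126&20&168&30&-88&42&-52&198&-538&218&f_6\\
(1,1,1,1,1,3)&-16&12&38&-126&20&168&30&-88&42&-52&198&-538&218&f_6\\
(1,1,1,1,2,2)&8&36&-10&18&-100&72&-234&-16&90&452&414&422&26&f_{12}\\
(1,1,1,2,2,3)&-28&-24&-70&102&20&-72&306&-136&-150&-292&-414&-418&434&f_{60}\\
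(1,1,1,1,1,5)&32&-60&-34&42&-76&0&6&-232&234&-412&222&-490&746&f_{30}\\
(1,1,1,3,3,3)&-4&-12&-58&-66&-100&-132&90&152&438&32&-222&902&362&f_{90}\\
(1,1,2,2,2,4)&-4&-48&2&-114&140&72&210&272&-198&-268&-78&302&-478&f'_{30}\\ \hline
e_p&-4&0&2&6&-4&0&-6&8&-6&-4&-6&-10&2&g_{30}
\end{array}
$
\caption{The traces of $\Frob_p$ on $V_\ba$ for $p\in P$, and the numbers $e_p$.}
\label{tab:traces}
\end{table}

\begin{theorem}[Hulek-Verrill]\label{thm:main}
Let $\ba$, $h$ and $f_\ba$ be as in Table~\ref{tab:cases}. For every prime
$\ell$, the Galois representation $V_\ba$ is two dimensional and isomorphic to
$\rho_{f_\ba,\ell}$. Furthermore
$$
H^3(\tX)\cong\rho_{f_\ba,\ell}\oplus\rho_{g_{30},\ell}(-1)^{\oplus h},
\qquad
L\big(H^3(\tX),s\big)=L(f_\ba,s)\,L(g_{30},s-1)^h.
$$
\end{theorem}

\begin{proof}
First let $\ell=2$. By Proposition~\ref{prop:split}, both $V_\ba$ and
$\rho_{f_\ba,2}$ have dimension $2$ and determinant $\QQ_2(-3)$. Their traces
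are even by Lemmas~\ref{lem:parityV} and \ref{lem:parityf}, and they agree on
$P$ by Table~\ref{tab:traces}. Lemma~\ref{lem:compare} shows that
(\ref{eq:V}) is the $p$-th coefficient of $f_\ba$ for all $p\geq7$.

The formulae (\ref{eq:trace}) and (\ref{eq:V}) do not depend on $\ell$. So for
every $\ell$, Chebotarev's theorem and the irreducibility of
$\rho_{f_\ba,\ell}$ give $V_\ba\cong\rho_{f_\ba,\ell}$. In the same way
$H^1(E)\cong\rho_{g_{30},\ell}$. The remaining assertions follow from
Proposition~\ref{prop:split}.
\end{proof}

\begin{thebibliography}{LMFDB}

\bibitem[Ca]{Ca} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{19} (1986), 409--468.

\bibitem[Co]{Co} H.~Cohen, \emph{A course in computational algebraic number
theory}, Graduate Texts in Math. 138, Springer, 1993.

\bibitem[Cr]{Cr} J.~E.~Cremona, \emph{Algorithms for modular elliptic curves},
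2nd ed., Cambridge Univ. Press, 1997.

\bibitem[De1]{De1} P.~Deligne, \emph{Applications de la formule des traces aux
sommes trigonom\'etriques}, in SGA $4\frac12$, Lecture Notes in Math. 569,
Springer, 1977.

\bibitem[De2]{De2} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Di]{Di} L.~Dieulefait, \emph{On the modularity of rigid Calabi-Yau
threefolds: epilogue}, J. Math. Sci. \textbf{171} (2010), 725--727.

\bibitem[FKM]{FKM} \'E.~Fouvry, E.~Kowalski and Ph.~Michel, \emph{A study in
sums of products}, Phil. Trans. R. Soc. A \textbf{373} (2015); numbering as in
arXiv:1405.2293.

\bibitem[FSY]{FSY} J.~Fres\'an, C.~Sabbah and J.-D.~Yu, \emph{Hodge theory of
Kloosterman connections}, Duke Math. J. \textbf{171} (2022); arXiv:1810.06454.

\bibitem[FW]{FW} L.~Fu and D.~Wan, \emph{Functional equations of $L$-functions
for symmetric products of the Kloosterman sheaf}, Trans. Amer. Math. Soc.
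\textbf{362} (2010); numbering as in arXiv:0812.4994.

\bibitem[GY]{GY} F.~Q.~Gouv\^ea and N.~Yui, \emph{Rigid Calabi-Yau threefolds
over $\QQ$ are modular}, Expo. Math. \textbf{29} (2011); arXiv:0902.1466.

\bibitem[HSGS]{HSGS} K.~Hulek, J.~Spandaw, B.~van Geemen and D.~van Straten,
\emph{The modularity of the Barth-Nieto quintic and its relatives}, Adv. Geom.
\textbf{1} (2001), 263--289.

\bibitem[HV]{HV} K.~Hulek and H.~Verrill, \emph{On modularity of rigid and
nonrigid Calabi-Yau varieties associated to the root lattice $A_4$}, Nagoya
Math. J. \textbf{179} (2005), 103--146.

\bibitem[HV2]{HV2} K.~Hulek and H.~Verrill, \emph{On the modularity of
Calabi-Yau threefolds containing elliptic ruled surfaces},
arXiv:math/0502158.

\bibitem[Ka]{Ka} N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy
groups}, Ann. of Math. Studies 116, Princeton Univ. Press, 1988.

\bibitem[Li]{Li} R.~Livn\'e, \emph{Cubic exponential sums and Galois
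representations}, Contemp. Math. \textbf{67} (1987), 247--261.

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and
modular forms database}, \texttt{www.lmfdb.org}.

\bibitem[Ri]{Ri} K.~Ribet, \emph{Galois representations attached to eigenforms
with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem[Yun]{Yun} Z.~Yun, \emph{Galois representations attached to moments of
Kloosterman sums and conjectures of Evans}, Compos. Math. \textbf{151} (2015),
68--120.

\end{thebibliography}
\end{document}
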